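\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
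\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\ps}{\mathrm{presilt}_{d}}
\newcommand{\pos}{^{\perp_{>0}}}
\newcommand{\all}{^{\perp_{\Z}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Higher $\tau$-cluster morphism categories]{Higher $\tau$-cluster morphism categories of arbitrary non-positive dg rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every non-positive dg ring $A$ and every $d\geq1$, we construct a $\tau$-cluster morphism category from $(d+1)$-term presilting objects. No finiteness condition is imposed. We embed this category in a category of torsion triples of extended modules, and prove that it depends only on the truncation of $A$ to degrees $>-d$. For $d=1$ it is isomorphic to a category of wide subcategories of $\Mod H^0A$. This extends a theorem of B{\o}rve, which is the case where $d=1$ and every $H^iA$ is finite dimensional.
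\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\tau$-cluster morphism category of a finite dimensional algebra organises all of its $\tau$-tilting reductions. Its objects are certain wide subcategories, and a morphism records the $\tau$-rigid pair by which one reduces. It was introduced for hereditary algebras by Igusa--Todorov \cite{IT17}, for $\tau$-tilting finite algebras by Buan--Marsh \cite{BM21}, and in general by Buan--Hanson \cite{BH23}. We denote it by $\fW^{\rm BM}_\Lambda$.

B{\o}rve rebuilt this category from silting reduction \cite{Bor21}. To a non-positive dg algebra $A$ with finite dimensional cohomology in each degree he attaches a category $\fW_A$, whose morphisms are two-term presilting objects, and he proves that $\fW_A\simeq\fW^{\rm BM}_{H^0A}$. He later extended the definition to $0$-Auslander exact dg categories in which Bongartz completions exist \cite{Bor24}. For Hom-finite Krull--Schmidt $0$-Auslander extriangulated categories, comparisons with $\fW^{\rm BM}$ are due to Nonis \cite{Non26} and B{\o}rve--Kaipel \cite{BK26}. All of these works concern two-term objects, and all assume enough finiteness for a presilting object to be lifted along a reduction.

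Longer complexes have been studied separately. Igusa treats reduction of $m$-clusters over hereditary algebras \cite{Igu24}. Gupta and Zhou relate $(d+1)$-term silting objects to torsion pairs in the extended module category \cite{Gup24,Zho24}. Truncating a non-positive dg algebra to degrees $>-d$ is known to induce a bijection of $(d+1)$-term silting objects; see \cite[Proposition A.3]{BY13} for $d=1$ and \cite[\S6]{LE26} for all $d$ and for presilting objects.

We remove both restrictions from B{\o}rve's theorem. Each removal meets an obstacle. Without finiteness, two consecutive reductions need not combine into a reduction by one presilting object, so the usual composition rule is undefined (Example \ref{ex:infinite}). We therefore define the category by generators and relations, and must then solve its word problem. For $d\geq2$, the perpendicular category of a presilting object need not be stable under the standard truncations, and the image of $A$ in it need not be silting. The bijections just quoted can therefore not simply be applied again after a reduction.

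\textbf{Outline.} Section \ref{sec:prelim} fixes notation. It introduces the extended module category $\cH_A$, consisting of the dg modules with cohomology in degrees $1-d,\dots,0$, and a category $\fT(\cH_A)$ whose morphisms are torsion triples. In Section \ref{sec:red} we define $(d+1)$-term presilting objects of an iterated perpendicular subcategory $\cS\subseteq\D(A)$, and show that $\cS$ is determined by $\cS\cap\cH_A$. Section \ref{sec:comp} proves that these presilting objects lift along truncation (Theorem \ref{thm:lift}). In Section \ref{sec:cat} we define the category $\fW^d_A$ and prove the main result.

\begin{maintheorem}
Let $A$ be a non-positive dg ring and let $d\geq1$.
\begin{enumerate}
\item The assignment $\cS\mapsto\cS\cap\cH_A$ extends to a functor $E_A\colon\fW^d_A\to\fT(\cH_A)$ which is injective on objects and on morphisms.
\item Let $\varphi\colon A\to B$ be a morphism of non-positive dg rings such that $H^i\varphi$ is bijective for $i>-d$ and surjective for $i=-d$. Then induction gives an isomorphism $\fW^d_A\cong\fW^d_B$, and restriction identifies the images of $E_B$ and $E_A$. In particular, $\fW^d_A\cong\fW^d_{\sigma^{>-d}A}$.
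\item For $d=1$, the functor $E_A$ is an isomorphism from $\fW^1_A$ to the category $\fW^{\rm mod}_{H^0A}$ of Definition \ref{def:mod}, which is defined in terms of $H^0A$-modules alone.
\end{enumerate}
\end{maintheorem}

If $A$ is a dg algebra over a field and $H^iA$ is finite dimensional for $-d<i\leq0$, then every morphism of $\fW^d_A$ is given by a single presilting object, and $\fW^1_A\simeq\fW^{\rm BM}_{H^0A}$ (Theorem \ref{thm:finite}). Thus we recover the earlier category. The degree of truncation in (2) is optimal (Example \ref{ex:sharp}). For $d\geq2$, we describe the image of $E_A$ through presilting objects only; we do not claim an internal description like that in (3).

\section{Notation and preliminaries}\label{sec:prelim}

We fix an integer $d\geq1$ and a dg ring $A$ with $H^iA=0$ for $i>0$. Up to quasi-isomorphism we may assume that $A^i=0$ for $i>0$, and then the truncation $\sigma^{>-d}A$ is a quotient dg ring of $A$. We write $\D(A)$ for the derived category, $\per(A)$ for its compact objects, and $(\D^{\leq0},\D^{>0})$ for the standard t-structure.

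Subcategories are full, closed under isomorphism, and contain $0$. The subcategory $\cX*\cX'$ consists of the objects $Y$ in a triangle $X\to Y\to X'\to\Sigma X$ with $X\in\cX$ and $X'\in\cX'$. This operation is associative. For $G\in\D(A)$ and $I\subseteq\Z$ we put
\[G^{\perp_I}=\{X\in\D(A)\mid\Hom(G,\Sigma^iX)=0\text{ for all }i\in I\},\]
and we call $G$ \emph{presilting} if $G\in G\pos$. A \emph{preaisle} is a subcategory closed under $\Sigma$, extensions and coproducts. It is then closed under cones and direct summands. The smallest preaisle containing $G$ is denoted by $\gen G$. For instance, $\gen A=\D^{\leq0}$.

For a tower $(X^m)_m$ we use the Milnor exact sequence
\[0\to{\lim}^1\Hom(Y,X^m)\to\Hom(Y,\Sigma\holim X^m)\to\lim\Hom(Y,\Sigma X^m)\to0.\]
In particular, $H^i(\holim X^m)=\lim H^iX^m$ if the tower is eventually constant in each cohomological degree.

\subsection{Bireflective subcategories and t-structures}
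A triangulated subcategory $\cS\subseteq\D(A)$ is \emph{bireflective} if it is closed under coproducts and its inclusion has a left adjoint $L_\cS$. It is then closed under products, and $L_\cS$ preserves coproducts and compactness. For $X\in\cS$ we have $\Hom(L_\cS A,\Sigma^iX)=H^iX$. Hence $\cS$ is an algebraic triangulated category with compact generator $L_\cS A$. Its subcategory of compact objects is $\cS^c=\thick(L_\cS A)$, and $\cS\cap G\pos$ is a preaisle for every $G\in\cS^c$.

\begin{theorem}\label{thm:known}
Let $\cS$ be bireflective and let $G\in\cS^c$.
\begin{enumerate}
\item \cite[Theorem A.1]{AJS03} The pair $(\gen G,\cS\cap G^{\perp_{\leq0}})$ is a t-structure on $\cS$.
\item \cite[Theorem 3.11]{SP16} The subcategory $\cS\cap G\pos$ is the aisle of a t-structure on $\cS$.
\item \cite[Theorem 2.1]{Nee92} The subcategory $\cS_G=\cS\cap G\all$ is bireflective, and $L_{\cS_G}$ identifies the idempotent completion of $\cS^c/\thick(G)$ with $(\cS_G)^c$.
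\end{enumerate}
\end{theorem}

If $L_\cS A$ is presilting, it defines a bounded co-t-structure on $\cS^c$ \cite[Proposition 2.8]{IY18}. In that case, writing $G=L_\cS A$, an object $P\in\cS^c$ satisfies
\begin{equation}\label{eq:term}
P\in\add G*\Sigma\add G*\dots*\Sigma^d\add G\iff P\in G\pos\text{ and }\Sigma^dG\in P\pos.
\end{equation}

\subsection{Extended modules and torsion triples}
The \emph{extended module category} is $\cH_A=\D^{\leq0}\cap\D^{>-d}$. For $d=1$ we identify it with $\Mod H^0A$. The next definition is modelled on the intervals of $s$-torsion pairs of Adachi--Enomoto--Tsukamoto \cite{AET23}. For finite dimensional algebras, Kaipel describes $\fW^{\rm BM}$ by intervals of torsion classes \cite{Kai24}.

\begin{definition}
The objects of $\fT(\cH_A)$ are the extension-closed subcategories of $\cH_A$. A morphism $\cW\to\cW'$ is a triple $(\ft,\cW',\ff)$ of subcategories such that $\cW=\ft*\cW'*\ff$, and such that $\Hom(X,\Sigma^iY)=0$ for all $i\leq0$ whenever $X$ lies in one of the three and $Y$ in a later one. Composition is given by
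\[(\ft',\cW'',\ff')\circ(\ft,\cW',\ff)=(\ft*\ft',\cW'',\ff'*\ff).\]
\end{definition}

Composition is associative because $*$ is, and $(0,\cW,0)$ is the identity. Only a small subcategory of $\fT(\cH_A)$ will be used.

\begin{lemma}\label{lem:determined}
A morphism $(\ft,\cW',\ff)\colon\cW\to\cW'$ is determined by $\ft$, and also by $\ft*\cW'$.
\end{lemma}
\begin{proof}
Let $X\in\cW$ and choose a triangle $U\to X\to Y\to\Sigma U$ with $U\in\ft*\cW'$ and $Y\in\ff$. If $\Hom(\ft*\cW',X)=0$, then $U$ is a summand of $\Sigma^{-1}Y$, so $U=0$. Thus $\ff=\{X\in\cW\mid\Hom(\ft*\cW',X)=0\}$. Dually, $\ft=\{X\in\ft*\cW'\mid\Hom(X,\cW')=0\}$.
\end{proof}

\section{Presilting aisles and iterated reduction}\label{sec:red}

For a bireflective subcategory $\cS$ we put
\[\cV_\cS=\cS\cap\D^{\leq0},\qquad\cN_\cS=\gen{\Sigma^dL_\cS A},\qquad\cW_\cS=\cS\cap\cH_A.\]
By Theorem \ref{thm:known}(1), the pair $(\cN_\cS,\cS\cap\D^{>-d})$ is a t-structure on $\cS$. Applying $L_\cS$ to $\D^{\leq0}=\gen A$ gives
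\begin{equation}\label{eq:VN}
\Sigma^d\cV_\cS\subseteq\cN_\cS.
\end{equation}

\begin{definition}\label{def:presilt}
A \emph{$(d+1)$-term presilting object of $\cS$} is a presilting object $P\in\cS^c$ such that $P\in\cV_\cS$ and $\Sigma^dL_\cS A\in P\pos$. We write $\ps(\cS)$ for the set of these objects up to isomorphism. The \emph{$d$-perpendicular subcategories} of $\D(A)$ form the smallest collection which contains $\D(A)$, and which contains $\cS_P$ whenever it contains $\cS$ and $P\in\ps(\cS)$.
\end{definition}

The last condition on $P$ is equivalent to $\cN_\cS\subseteq P\pos$. By \eqref{eq:term}, the set $\ps(\D(A))$ consists of the usual $(d+1)$-term presilting objects of $\per(A)$.

The first lemma is a form of silting reduction which needs no approximations among compact objects; compare \cite{AMV20,IY18}.

\begin{lemma}\label{lem:refl}
Let $\cS$ be bireflective, let $P\in\cS^c$ be presilting, and put $L=L_{\cS_P}$.
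\begin{enumerate}
\item For $X\in\cS\cap P\pos$, the fibre of $X\to LX$ lies in $\gen P$. For any subcategory $\cX\subseteq\cS_P$, we have
\[\gen P*\cX=\{X\in\cS\cap P\pos\mid LX\in\cX\}.\]
In particular, $(\gen P*\cX)\cap\cS_P=\cX$, and $\gen P*\cX$ is a preaisle if $\cX$ is.
\item For $G\in\cS\cap P\pos$, we have $\gen{P\oplus G}=\gen P*\gen{LG}$.
\item If $Q\in\cS^c$ and $Q\in\gen P\subseteq Q\pos$, then $Q\in\add P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\gen P\subseteq P\pos$, and $L$ vanishes on $\gen P$. Take a triangle $U\to X\to Y\to\Sigma U$ with $U\in\gen P$ and $Y\in\cS\cap P^{\perp_{\leq0}}$. As an extension of $\Sigma U$ by $X$, the object $Y$ also lies in $P\pos$. Hence $Y\in\cS_P$ and $Y\cong LX$. The remaining claims follow.

(2) By (1), the right hand side is a preaisle containing $P$ and $G$. Conversely, $LG\in\gen G*\Sigma\gen P$ lies in $\gen{P\oplus G}$.

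(3) Let $C$ be the cone of the canonical map $P^{(I)}\to Q$, where $I=\Hom(P,Q)$. Then $\Sigma^{-1}C\in P\pos$ and $LC=0$, so $\Sigma^{-1}C\in\gen P$ by (1). Therefore $\Hom(Q,C)=0$, and $Q$ is a summand of $P^{(I)}$. As $Q$ is compact in $\cS$, it lies in $\add P$.
\end{proof}

For $P\in\ps(\cS)$ we put $\cA_P=\gen{P\oplus\Sigma^dL_\cS A}$. This preaisle contains $\cN_\cS$ and is contained in $P\pos$.

\begin{lemma}\label{lem:red}
Let $\cS$ be $d$-perpendicular, let $P\in\ps(\cS)$, and put $L=L_{\cS_P}$.
\begin{enumerate}
\item We have $\cN_\cS\subseteq\Sigma\cV_\cS$.
\item We have $\cA_P=\gen P*\cN_{\cS_P}$ and $\cV_\cS\cap P\pos=\gen P*\cV_{\cS_P}$.
\item If $P\oplus Q\in\ps(\cS)$, then $LQ\in\ps(\cS_P)$. Moreover, $(\cS_P)_{LQ}=\cS_{P\oplus Q}$ and $\gen{P\oplus Q}=\gen P*\gen{LQ}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This holds for $\D(A)$ because $d\geq1$. If it holds for $\cS$, then Lemma \ref{lem:refl}(1) gives
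$\Sigma^dL_{\cS_P}A\in\cN_\cS*\Sigma\gen P\subseteq\D^{\leq-1}$,
so it holds for $\cS_P$.

(2) The first equality is Lemma \ref{lem:refl}(2). Since $\gen P\subseteq\D^{\leq0}$, Lemma \ref{lem:refl}(1) shows that an object $X\in\cS\cap P\pos$ lies in $\D^{\leq0}$ if and only if $LX$ does. This gives the second equality.

(3) The object $LQ$ is compact in $\cS_P$, and it lies in $\cV_{\cS_P}$ by (2). Adjunction gives $\cS_P\cap(LQ)^{\perp_I}=\cS_P\cap Q^{\perp_I}$ for every $I$. In particular, $(\cS_P)_{LQ}=\cS_{P\oplus Q}$. By Lemma \ref{lem:refl}(2), both $LQ$ and $\Sigma^dL_{\cS_P}A$ lie in $\cA_{P\oplus Q}\subseteq Q\pos$. Hence $LQ\in\ps(\cS_P)$. The last equality is again Lemma \ref{lem:refl}(2).
\end{proof}

The standard t-structure need not restrict to $\cS$. Lemma \ref{lem:red}(1) lets us use $(\cN_\cS,\cS\cap\D^{>-d})$ in its place. For $X\in\cS$ and $m\in\Z$, we write the truncation triangle of the $m$th shift of this t-structure as
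\begin{equation}\label{eq:trunc}
X_m\to X\to X^m\to\Sigma X_m,\qquad X_m\in\Sigma^m\cN_\cS\subseteq\D^{\leq-m-1},\quad X^m\in\D^{>-d-m}.
\end{equation}
These truncations commute with coproducts, since both halves of the t-structure are closed under coproducts. The heart is $\heartsuit_\cS=\cN_\cS\cap\D^{\geq-d}$, and the fibre of $X^{m+1}\to X^m$ lies in $\Sigma^m\heartsuit_\cS$.

\begin{proposition}\label{prop:objects}
Let $\cS$ be $d$-perpendicular. Then $\heartsuit_\cS\subseteq\Sigma\cW_\cS$, and every $X\in\cS$ satisfies $X\cong\holim X^m$ and $X\cong\hocolim X_{-m}$, where $m\to\infty$. Consequently, $\cS$ is the smallest bireflective subcategory containing $\cW_\cS$.
\end{proposition}
\begin{proof}
The first claim holds because $\heartsuit_\cS\subseteq\D^{\leq-1}\cap\D^{\geq-d}$. By \eqref{eq:trunc}, the maps $X\to X^m$ and $X_{-m}\to X$ are isomorphisms on any given $H^i$ for large $m$. This proves the second claim.

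A bireflective subcategory containing $\cW_\cS$ contains every $(X_m)^n$, since this is a finite extension of shifts of objects of $\heartsuit_\cS$. Being closed under homotopy limits and colimits, it contains every $X_m$, and then $X$.
\end{proof}

We record two further consequences of \eqref{eq:trunc} with $m=0$. If $\cA$ is a preaisle with $\cN_\cS\subseteq\cA\subseteq\cV_\cS$, then $X^0\in\cA\cap\cH_A$ for all $X\in\cA$. Together with the uniqueness of truncation triangles, this gives
\begin{equation}\label{eq:cut}
\cA=\cN_\cS*(\cA\cap\cH_A),\qquad(\cN_\cS*\cX)\cap\cH_A=\cX\quad\text{for all }\cX\subseteq\cW_\cS.
\end{equation}

\begin{proposition}\label{prop:triple}
Let $\cS$ be $d$-perpendicular and let $P\in\ps(\cS)$. There is a morphism
\[(\ft_P,\cW_{\cS_P},\ff_P)\colon\cW_\cS\to\cW_{\cS_P}\]
in $\fT(\cH_A)$ such that $\cN_\cS*\ft_P=\cA_P$ and $\ft_P*\cW_{\cS_P}=\cW_\cS\cap P\pos$.
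\end{proposition}
\begin{proof}
Put $\ft_P=\cA_P\cap\cH_A$ and $\cV=\cV_\cS\cap P\pos$. Then $\cN_\cS*\ft_P=\cA_P$ by \eqref{eq:cut}. Lemma \ref{lem:red}(2) and \eqref{eq:cut} give
\[\cV=\gen P*\cN_{\cS_P}*\cW_{\cS_P}=\cA_P*\cW_{\cS_P}=\cN_\cS*\ft_P*\cW_{\cS_P},\]
so $\cV\cap\cH_A=\ft_P*\cW_{\cS_P}$.

Put $\ff_P=\{X\in\cW_\cS\mid\Hom(\cV,X)=0\}$. Since $\cV=\cS\cap(P\oplus L_\cS A)\pos$, it is an aisle in $\cS$ by Theorem \ref{thm:known}(2). For $X\in\cW_\cS$, take a triangle $U\to X\to Y\to\Sigma U$ in $\cS$ with $U\in\cV$ and $\Hom(\cV,Y)=0$. Then $Y\in\D^{\leq0}$, and $Y\in\D^{>-d}$ because $\cN_\cS\subseteq\cV$. It follows that $Y\in\ff_P$ and $U\in\cV\cap\cH_A$. Thus $\cW_\cS=\ft_P*\cW_{\cS_P}*\ff_P$.

The required orthogonality to $\ff_P$ holds because $\Sigma\cV\subseteq\cV$. Finally, $\cW_{\cS_P}\subseteq P\all\cap\D^{>-d}$ lies in the co-aisle of $\cA_P$, which gives the orthogonality of $\ft_P$ and $\cW_{\cS_P}$.
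\end{proof}

\section{Compatibility of reduction and truncation}\label{sec:comp}

\begin{setup}\label{setup}
Let $\varphi\colon A\to B$ be a morphism of non-positive dg rings such that $H^i\varphi$ is bijective for $i>-d$ and surjective for $i=-d$. Equivalently, the cone of $\varphi$ lies in $\D^{\leq-d-1}$. Let $F=-\otimes^{\mathbf L}_AB$, and let $R\colon\D(B)\to\D(A)$ be its right adjoint, the restriction functor.
\end{setup}

The functor $R$ preserves cohomology and coproducts, and it reflects isomorphisms. The cone of the unit $X\to RFX$ is the derived tensor product of $X$ with the cone of $\varphi$. Hence
\begin{equation}\label{eq:unit}
\text{the cone of }X\to RFX\text{ lies in }\D^{\leq-d-1}\text{ for all }X\in\D^{\leq0}.
\end{equation}
By the triangle identity, $R$ sends the fibre of the counit $FRY\to Y$ to the cone of the unit at $RY$. The same holds for any adjoint pair of triangle functors.

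\begin{lemma}\label{lem:H}
The functor $R$ restricts to an equivalence $\cH_B\to\cH_A$ which is bijective on $\Hom(-,\Sigma^i-)$ for all $i\leq1$. It therefore identifies $\fT(\cH_B)$ with $\fT(\cH_A)$.
\end{lemma}
\begin{proof}
For $X\in\cH_A$ we have $X\cong R\sigma^{>-d}FX$ by \eqref{eq:unit}. For $Y,Y'\in\cH_B$, the fibre of $FRY\to Y$ lies in $\D^{\leq-d-1}$, while $\Sigma^iY'\in\D^{>-d-1}$ for $i\leq1$. Hence $\Hom(Y,\Sigma^iY')\cong\Hom(FRY,\Sigma^iY')\cong\Hom(RY,\Sigma^iRY')$.
\end{proof}

For a $d$-perpendicular subcategory $\cS\subseteq\D(A)$, put $\tS=\{Y\in\D(B)\mid RY\in\cS\}$. The next result shows that \eqref{eq:unit} survives reduction.

\begin{proposition}\label{prop:unit}
The subcategory $\tS$ is $d$-perpendicular in $\D(B)$. The left adjoint $F_\cS=L_{\tS}F$ of $R\colon\tS\to\cS$ has the following properties.
\begin{enumerate}
\item For $X\in\cV_\cS$, the cone of the unit $X\to RF_\cS X$ lies in $\Sigma\cN_\cS$.
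\item We have $F_\cS\cV_\cS\subseteq\cV_{\tS}$. An object $Y\in\tS$ lies in $\cN_{\tS}$ if and only if $RY\in\cN_\cS$.
\item If $P\in\ps(\cS)$, then $F_\cS P\in\ps(\tS)$ and $\tS_{F_\cS P}=\widetilde{\cS_P}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\cS=\D(A)$ we have $\tS=\D(B)$, and (1) is \eqref{eq:unit}. Suppose that $\tS$ is $d$-perpendicular and that (1) holds for $\cS$. We prove (2) and (3) for $\cS$, and then (1) for each $\cS_P$. The proposition follows by induction.

The first claim of (2) follows from (1), since $\cN_\cS\subseteq\D^{\leq0}$. Adjunction gives $F_\cS L_\cS A\cong L_{\tS}B$. Applying (1) to $\Sigma^dL_\cS A\in\cN_\cS\subseteq\cV_\cS$ shows that $R\Sigma^dL_{\tS}B\in\cN_\cS$, and so $R\cN_{\tS}\subseteq\cN_\cS$. As $R$ also preserves $\D^{>-d}$, it commutes with the truncations \eqref{eq:trunc}. Since $R$ reflects zero objects, (2) follows.

For (3), put $\widetilde P=F_\cS P$. This object is compact in $\tS$ because $R$ preserves coproducts, and it lies in $\cV_{\tS}$ by (2). An object $Y\in\tS$ lies in $\widetilde P^{\perp_I}$ if and only if $RY\in P^{\perp_I}$. In particular, $\tS_{\widetilde P}=\widetilde{\cS_P}$. By (1) and (2), both $R\widetilde P$ and $R\Sigma^dL_{\tS}B$ lie in $\cA_P\subseteq P\pos$. Hence $\widetilde P\in\ps(\tS)$.

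Now let $X\in\cV_{\cS_P}$. The unit for $\cS_P$ is the composite
\[X\to RF_\cS X\to RL_{\tS_{\widetilde P}}F_\cS X.\]
The first map has its cone in $\Sigma\cN_\cS$. Therefore $RF_\cS X\in P\pos$, that is, $F_\cS X\in\widetilde P\pos$. By Lemma \ref{lem:refl}(1), the second map has its cone in $\Sigma R\gen{\widetilde P}\subseteq\Sigma\cA_P$. So the cone of the composite lies in $\Sigma\cA_P$. It also lies in $\cS_P$, and $\Sigma\cA_P\cap\cS_P=\Sigma\cN_{\cS_P}$ by Lemmas \ref{lem:red}(2) and \ref{lem:refl}(1).
\end{proof}

We do not have a silting object of $\cS^c$ at our disposal, so we cannot lift a complex term by term. We construct the lift as a homotopy limit, and prove afterwards that it is compact.

\begin{theorem}\label{thm:lift}
Let $\cS\subseteq\D(A)$ be $d$-perpendicular and let $Q\in\ps(\tS)$. Then $Q\cong F_\cS P$ for some $P\in\ps(\cS)$.
\end{theorem}
\begin{proof}
In this proof we write $F$ for $F_\cS$. Let $J(Y)$ be the fibre of the counit $\varepsilon_Y\colon FRY\to Y$. By Proposition \ref{prop:unit}(1) and (2), we have $J(Y)\in\Sigma\cN_{\tS}$ for $Y\in\cV_{\tS}$. Since $\cN_{\tS}\subseteq\Sigma\cV_{\tS}$, it follows that
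\begin{equation}\label{eq:gain}
Y\in\Sigma^m\cN_{\tS}\implies J(Y)\in\Sigma^{m+2}\cN_{\tS}.
\end{equation}

\textbf{Step 1: approximate lifts.} We construct objects $P_n\in\cV_\cS$ and maps $e_n\colon FP_n\to Q$ whose fibres $K_n$ lie in $\Sigma^{n+1}\cN_{\tS}$. Start with $P_0=RQ$ and $e_0=\varepsilon_Q$.

Suppose that $e_n$ is given. Since $\Hom(Q,\Sigma K_n)=0$, there is a split triangle
\[Q\xrightarrow{s}FP_n\xrightarrow{p}K_n\to\Sigma Q\]
with $e_ns=1$. Let $p'\colon P_n\to RK_n$ be adjoint to $p$, and let $u_n\colon P_{n+1}\to P_n$ be its fibre. Then $P_{n+1}\in\cV_\cS$, because $\Sigma^{-1}RK_n\in\cN_\cS$. The octahedral axiom for $p=\varepsilon_{K_n}\circ Fp'$ gives a triangle
\[FP_{n+1}\xrightarrow{e_{n+1}}Q\to J(K_n)\to\Sigma FP_{n+1}\]
with $se_{n+1}=Fu_n$. Thus $e_{n+1}=e_n\circ Fu_n$. By \eqref{eq:gain}, the fibre $K_{n+1}=\Sigma^{-1}J(K_n)$ lies in $\Sigma^{n+2}\cN_{\tS}$.

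\textbf{Step 2: the limit.} Let $P=\holim P_n\in\cS$, with projections $q_n\colon P\to P_n$. The cone $RK_n$ of $u_n$ lies in $\D^{\leq-n-2}$. Hence $H^iq_n$ is bijective for $i\geq-n$. So $P\in\cV_\cS$, and the cone of $q_n$ lies in $\Sigma^{n+1}\cV_\cS$. By Proposition \ref{prop:unit}(2), the cone of $Fq_n$ lies in $\D^{\leq-n-1}$, and so does the cone of $e_n$. The map $e_n\circ Fq_n\colon FP\to Q$ does not depend on $n$. Its cone lies in every $\D^{\leq-n-1}$, so $FP\cong Q$.

\textbf{Step 3: we have $\cN_\cS\subseteq P\pos$.} Let $M\in\heartsuit_\cS$. By Proposition \ref{prop:objects} and Lemma \ref{lem:H}, we have $M\cong R\widetilde M$ for some $\widetilde M\in\tS$. Proposition \ref{prop:unit}(2) gives $\widetilde M\in\cN_{\tS}$. Hence
\begin{equation}\label{eq:heart}
\Hom(P,\Sigma^iM)\cong\Hom(Q,\Sigma^i\widetilde M),
\end{equation}
and this vanishes for $i>0$.

Let $X\in\cN_\cS$, so that $X^0=0$. For $m\geq0$, the fibre of $X^{m+1}\to X^m$ lies in $\Sigma^m\heartsuit_\cS\subseteq P\pos$. Therefore $\Hom(P,\Sigma X^m)=0$ for all $m\geq0$, and the maps $\Hom(P,X^{m+1})\to\Hom(P,X^m)$ are surjective. Since $X\cong\holim X^m$, the Milnor sequence gives $\Hom(P,\Sigma X)=0$. As $\cN_\cS$ is closed under $\Sigma$, the claim follows.

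\textbf{Step 4: $P$ is compact in $\cS$.} By \eqref{eq:VN} we have $P\in\Sigma^{-d}\cN_\cS$. Together with Step 3, this gives natural isomorphisms
\[\Hom(P,X)\cong\Hom(P,X_{-d})\cong\Hom\big(P,(X_{-d})^1\big)\qquad(X\in\cS).\]
The object $(X_{-d})^1$ has a finite filtration with factors in $\Sigma^{-d}\heartsuit_\cS,\dots,\heartsuit_\cS$, and truncations commute with coproducts. By the five lemma, it suffices to show that each $\Hom(P,\Sigma^i-)$ preserves coproducts of objects of $\heartsuit_\cS$. This follows from \eqref{eq:heart}, since $R$ preserves coproducts and $Q$ is compact in $\tS$.

\textbf{Step 5: $P$ is presilting.} By Proposition \ref{prop:unit}(1), the fibre of the unit $P\to RQ$ lies in $\cN_\cS\subseteq P\pos$. Also $RQ\in P\pos$, since $Q$ is presilting. Hence $P\in P\pos$.
\end{proof}

\section{Higher $\tau$-cluster morphism categories}\label{sec:cat}

B{\o}rve composes two reductions by lifting the second presilting object along the first \cite{Bor21}. We impose his rule as a relation whenever a lift exists.

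\begin{definition}\label{def:W}
The objects of $\fW^d_A$ are the $d$-perpendicular subcategories of $\D(A)$. The category is generated by morphisms $[P]\colon\cS\to\cS_P$, one for each object $\cS$ and each $P\in\ps(\cS)$, subject to the relations
\begin{equation}\label{eq:rel}
[0]=1_\cS,\qquad[L_{\cS_P}Q]\circ[P]=[P\oplus Q]\quad\text{whenever }P\oplus Q\in\ps(\cS).
\end{equation}
\end{definition}

The relations make sense by Lemma \ref{lem:red}(3). To a morphism $f=[P_n]\circ\dots\circ[P_1]$ we attach
\[\cU_f=\gen{P_1}*\dots*\gen{P_n},\]
with $\cU_f=0$ if $n=0$. By Lemma \ref{lem:red}(3), this depends only on $f$. If $f=g\circ[P]$, then Lemma \ref{lem:refl}(1) gives
\begin{equation}\label{eq:cancel}
\cU_f=\gen P*\cU_g\subseteq P\pos,\qquad L_{\cS_P}\cU_f\subseteq\cU_g,\qquad\cU_g=\cU_f\cap\cS_P.
\end{equation}

We show that $\cU_f$ solves the word problem. The argument is a form of subword reversing, as used for positive presentations of monoids \cite{Deh03}.

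\begin{lemma}\label{lem:divide}
Let $f\colon\cS\to\cS'$ be a morphism and let $Q\in\ps(\cS)$. If $Q\in\cU_f$ and $\cU_f*\cS'\subseteq Q\pos$, then $f=f'\circ[Q]$ for some morphism $f'$.
\end{lemma}
\begin{proof}
We use induction on the length of a word representing $f$. If the word is empty, then $Q=0$. Otherwise, write $f=g\circ[P]$ with a shorter word for $g$. We have $Q\in\cU_f\subseteq P\pos$ and $P\in\cU_f\subseteq Q\pos$. Hence $P\oplus Q\in\ps(\cS)$.

Put $Q'=L_{\cS_P}Q\in\ps(\cS_P)$. Then $Q'\in\cU_g$ by \eqref{eq:cancel}, and $\cU_g*\cS'\subseteq\cS_P\cap Q\pos\subseteq(Q')\pos$. By induction, $g=g'\circ[Q']$ for some $g'$. Using \eqref{eq:rel} twice, we obtain
\[f=g'\circ[Q']\circ[P]=g'\circ[P\oplus Q]=g'\circ[L_{\cS_Q}P]\circ[Q].\qedhere\]
\end{proof}

\begin{theorem}\label{thm:word}
Two morphisms $f,g\colon\cS\to\cS'$ in $\fW^d_A$ are equal if and only if $\cU_f=\cU_g$. For $P,Q\in\ps(\cS)$, we have $[P]=[Q]$ if and only if $\add P=\add Q$.
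\end{theorem}
\begin{proof}
Suppose that $\cU_f=\cU_g$. We use induction on the length of a word for $g$. If the word is empty, then $\cU_f=0$. So every letter of a word for $f$ is zero, and $f=1_\cS=g$. Otherwise, write $g=g'\circ[Q]$ with a shorter word for $g'$. Then $Q\in\cU_f$ and $\cU_f*\cS'\subseteq\gen Q*\cS_Q\subseteq Q\pos$. Lemma \ref{lem:divide} gives $f=f'\circ[Q]$. By \eqref{eq:cancel} we have $\cU_{f'}=\cU_{g'}$, and so $f'=g'$.

For the second claim, note that $\gen P=\gen Q$ if and only if $\add P=\add Q$, by Lemma \ref{lem:refl}(3).
\end{proof}

We next define the module-theoretic category of a ring $\Lambda$. Let $\cW\subseteq\Mod\Lambda$ be a wide subcategory closed under coproducts. An object $Z\in\cW$ is \emph{compact projective} if $\Hom(Z,-)$ is exact and preserves coproducts on $\cW$. For a map $\delta\colon Z_1\to Z_0$ between such objects, put
\[D_\delta=\{X\in\cW\mid\Hom(\delta,X)\text{ is surjective}\},\qquad J_\delta=\{X\in\cW\mid\Hom(\delta,X)\text{ is bijective}\}.\]
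Then $J_\delta$ is again wide and closed under coproducts. We call $\delta$ \emph{$\tau$-rigid in $\cW$} if $\coker\delta\in D_\delta$. This is the partial silting condition of Angeleri H\"ugel--Marks--Vit\'oria \cite{AMV16}.

\begin{definition}\label{def:mod}
Let $\fW^{\rm mod}_\Lambda$ be the smallest subcategory of $\fT(\Mod\Lambda)$, not necessarily full, with the following properties. It contains the object $\Mod\Lambda$. If it contains $\cW$ and $\delta$ is $\tau$-rigid in $\cW$, then it contains the morphism $(\ft,J_\delta,\ff)\colon\cW\to J_\delta$ with $\ft*J_\delta=D_\delta$.
\end{definition}

This morphism is unique by Lemma \ref{lem:determined}. Its existence is shown in the following proof.

\begin{theorem}\label{thm:main}
Let $A$ be a non-positive dg ring and let $d\geq1$.
\begin{enumerate}
\item There is a functor $E_A\colon\fW^d_A\to\fT(\cH_A)$ with $E_A(\cS)=\cW_\cS$ and $E_A[P]=(\ft_P,\cW_{\cS_P},\ff_P)$. It is injective on objects and on morphisms.
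\item For $\varphi\colon A\to B$ as in Setup \ref{setup}, the assignments $\cS\mapsto\tS$ and $[P]\mapsto[F_\cS P]$ define an isomorphism $\Phi\colon\fW^d_A\to\fW^d_B$. Under the identification of Lemma \ref{lem:H}, we have $E_B\Phi=E_A$. In particular, $\fW^d_A\cong\fW^d_{\sigma^{>-d}A}$.
\item For $d=1$, the functor $E_A$ induces an isomorphism $\fW^1_A\cong\fW^{\rm mod}_{H^0A}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $[P_n]\circ\dots\circ[P_1]$ be a word for $f\colon\cS\to\cS'$. The composite of the triples of Proposition \ref{prop:triple} has first component $\ft=\ft_{P_1}*\dots*\ft_{P_n}$. For each letter $[P]\colon\cS''\to\cS''_P$, Proposition \ref{prop:triple} and Lemma \ref{lem:red}(2) give $\cN_{\cS''}*\ft_P=\gen P*\cN_{\cS''_P}$. Applying this $n$ times, we find
\begin{equation}\label{eq:key}
\cN_\cS*\ft=\cU_f*\cN_{\cS'}.
\end{equation}
By \eqref{eq:cut}, it follows that $\ft=(\cU_f*\cN_{\cS'})\cap\cH_A$, which depends only on $f$. So $E_A$ is well defined by Lemma \ref{lem:determined}.

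It is injective on objects by Proposition \ref{prop:objects}. Since $L_{\cS'}$ vanishes on $\cU_f$ and fixes $\cN_{\cS'}$, equation \eqref{eq:key} shows that
\[\cU_f=\{X\in\cN_\cS*\ft\mid L_{\cS'}X=0\}.\]
Thus $E_A(f)$ determines $\cU_f$, and hence $f$ by Theorem \ref{thm:word}.

(2) By Proposition \ref{prop:unit}, the assignments are defined on objects and generators. They preserve the relations \eqref{eq:rel}, because $F_{\cS_P}L_{\cS_P}$ and $L_{\widetilde{\cS_P}}F_\cS$ are both left adjoint to $R\colon\widetilde{\cS_P}\to\cS$. So $\Phi$ is a functor.

The equivalence of Lemma \ref{lem:H} identifies $\cW_{\tS}$ with $\cW_\cS$. By adjunction, it identifies $\cW_{\tS}\cap(F_\cS P)\pos$ with $\cW_\cS\cap P\pos$. Proposition \ref{prop:triple} and Lemma \ref{lem:determined} now give $E_B\Phi=E_A$. By (1), the functor $\Phi$ is therefore injective on objects and on morphisms.

By Theorem \ref{thm:lift}, every word starting at $\Phi(\cS)$ is the image of a word starting at $\cS$. Every object of $\fW^d_B$ is the end of a word starting at $\D(B)=\Phi(\D(A))$. Hence $\Phi$ is surjective on objects and on morphisms.

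(3) Let $\cS$ be $1$-perpendicular and put $G=L_\cS A$. By \eqref{eq:VN} and Lemma \ref{lem:red}(1), we have $\cN_\cS=\Sigma\cV_\cS$. So $G$ is presilting, the standard t-structure restricts to $\cS$, and its heart $\cW_\cS$ is wide in $\Mod H^0A$.

On $\cW_\cS$, the functor $\Hom(H^0G,-)\cong\Hom(G,-)$ is the forgetful functor. Hence $H^0G$ is a compact projective generator of $\cW_\cS$. Moreover, $\End(G)\cong\Hom(G,H^0G)\cong\End(H^0G)$. It follows that $H^0$ is an equivalence from $\add G$ to the category of compact projective objects of $\cW_\cS$.

By \eqref{eq:term}, the elements of $\mathrm{presilt}_1(\cS)$ are the presilting cones of maps $g$ in $\add G$. Let $P$ be the cone of any such map, and put $\delta=H^0g$. For $X\in\cW_\cS$ we have
\[\Hom(P,X)\cong\ker\Hom(\delta,X),\qquad\Hom(P,\Sigma X)\cong\coker\Hom(\delta,X),\]
and $\Hom(P,\Sigma^iX)=0$ for $i\neq0,1$. Thus $\cW_\cS\cap P\pos=D_\delta$ and $\cW_\cS\cap P\all=J_\delta$. The fibre of $P\to H^0P=\coker\delta$ lies in $\cN_\cS\subseteq P\pos$. So $P$ is presilting if and only if $\delta$ is $\tau$-rigid in $\cW_\cS$.

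By Proposition \ref{prop:triple}, the morphisms $E_A[P]$ starting at $\cW_\cS$ are therefore exactly the morphisms prescribed in Definition \ref{def:mod}. Hence the image of $E_A$ is $\fW^{\rm mod}_{H^0A}$, and (1) completes the proof.
\end{proof}

Under a finiteness assumption, the words in Definition \ref{def:W} collapse to single letters. We use Iyama--Yang reduction \cite[Theorems 3.1 and 3.7]{IY18} in the following form. Suppose that $\per(A)$ is Hom-finite over a field, and let $U\in\per(A)$ be presilting. Then $\per(A)/\thick(U)$ is equivalent to an ideal quotient of a subcategory of $\per(A)$ closed under summands, so it is Krull--Schmidt. Each of its presilting objects is the image of an object $\widehat Q$ such that $U\oplus\widehat Q$ is presilting.

\begin{theorem}\label{thm:finite}
Let $A$ be a non-positive dg algebra over a field such that $H^iA$ is finite dimensional for $-d<i\leq0$. Then every object of $\fW^d_A$ is $U\all$ for a $(d+1)$-term presilting object $U\in\per(A)$. Every morphism starting at $\cS$ is $[P]$ for some $P\in\ps(\cS)$, and $\add P$ is unique. For $d=1$, we have $\fW^1_A\simeq\fW^{\rm BM}_{H^0A}$.
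\end{theorem}
\begin{proof}
By Theorems \ref{thm:main}(2) and \ref{thm:lift}, we may replace $A$ by $\sigma^{>-d}A$. Then $\per(A)$ is Hom-finite.

Let $U\in\ps(\D(A))$, put $\cS=U\all$, and let $Q\in\ps(\cS)$. By Theorem \ref{thm:known}(3) and Iyama--Yang reduction, $Q\cong L_\cS\widehat Q$ for some $\widehat Q\in\per(A)$ with $U\oplus\widehat Q$ presilting. Lemma \ref{lem:red}(2) gives $\widehat Q\in\gen U*\cV_\cS\subseteq\D^{\leq0}$ and $\Sigma^dA\in\gen U*\cN_\cS$. Both $\gen U$ and $\cN_\cS$ lie in $\widehat Q\pos$, the latter by adjunction. Hence $U\oplus\widehat Q\in\ps(\D(A))$ and $\cS_Q=(U\oplus\widehat Q)\all$. By induction, every object has the stated form.

Consider consecutive generators $[P]$ and $[Q]$, the first of which starts at $\cS=U\all$. By the previous paragraph, we can lift $P$ to $\widehat P$, and then lift $Q$ to $\widehat Q$, so that $U\oplus\widehat P\oplus\widehat Q\in\ps(\D(A))$. Lemma \ref{lem:red}(3) gives $P\oplus L_\cS\widehat Q\in\ps(\cS)$, and \eqref{eq:rel} gives $[Q]\circ[P]=[P\oplus L_\cS\widehat Q]$. So every morphism is a generator. Uniqueness is Theorem \ref{thm:word}.

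Let $d=1$, so that $A$ is now a finite dimensional algebra. By Theorem \ref{thm:known}(3), the subcategories $U\all$ and $\thick(U)$ determine each other. By \cite[Proposition 3.11]{Bor21}, so do $\thick(U)$ and $U\all\cap\D_{\rm fd}(A)$, where $\D_{\rm fd}(A)$ consists of the objects with finite dimensional total cohomology. The subcategories $U\all\cap\D_{\rm fd}(A)$ are the objects of B{\o}rve's category $\fW_A$. In both categories, the morphisms starting at the object given by $U$ are the basic two-term presilting objects of $\per(A)/\thick(U)$, and composition is given by \eqref{eq:rel}. Thus $\fW^1_A\cong\fW_A$, and $\fW_A\simeq\fW^{\rm BM}_A$ by \cite[Theorem 5.4]{Bor21}.
\end{proof}

We end with two examples. The first shows that one cannot truncate further in Theorem \ref{thm:main}(2).

\begin{example}\label{ex:sharp}
Let $d\geq2$, and let $A$ be the path algebra over a field $k$ of a quiver of type $A_2$, with its arrow in degree $1-d$ and zero differential. Then $\sigma^{>1-d}A=k\times k$, and $\fW^d_{k\times k}$ has four objects.

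Label the indecomposable summands $P_1,P_2$ of $A$ so that there is a non-zero map $\Sigma^{d-1}P_1\to P_2$, and let $C$ be its cone. The category $\per(A)$ is equivalent to the perfect derived category of the ungraded path algebra. So it has five thick subcategories, generated by $0$, $P_1$, $P_2$, $C$ and $A$. All of these objects are $(d+1)$-term presilting, and hence $\fW^d_A$ has five objects. A morphism $\cS\to\cS'$ forces $\cS'\subseteq\cS$, so distinct objects are never isomorphic. Thus $\fW^d_A\not\simeq\fW^d_{\sigma^{>1-d}A}$.
\end{example}

The second example shows that, without finiteness, words of any length are needed.

\begin{example}\label{ex:infinite}
Let $d=1$. For a finite set $I$, let $\Lambda_I=k^I\oplus N$, where $N^2=0$ and $e_iNe_j$ is infinite dimensional for all $i,j\in I$. Every two-term complex $X$ of finitely generated projective modules is homotopy equivalent to one whose differential $\delta$ is radical. The space $\Hom(X,\Sigma X)$ is then the quotient of $\Hom(X^{-1},X^0)$ by $\End(X^0)\delta+\delta\End(X^{-1})$. This subspace is finite dimensional because $N^2=0$. Hence $X$ is presilting if and only if $X^{-1}=0$ or $X^0=0$.

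Up to additive closure, a non-zero two-term presilting object is therefore given by a non-empty subset $K\subseteq I$ and a sign, which records the degree. Its perpendicular category in $\Mod\Lambda_I$ is $\Mod\Lambda_{I\setminus K}$. By the proof of Theorem \ref{thm:main}(3), the same description applies after each reduction. The objects of $\fW^1_{\Lambda_I}$ thus correspond to the subsets of $I$, and the non-identity generators are the morphisms $(K,\pm)\colon I'\to I'\setminus K$. The relations \eqref{eq:rel} merge two consecutive generators with the same sign.

A morphism $I'\to I''$ is therefore an ordered partition of $I'\setminus I''$ into non-empty blocks with alternating signs. If $|I|=n$, then a morphism $I\to\emptyset$ with $n$ blocks is not a composite of fewer than $n$ generators.
\end{example}

\end{document}
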